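\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp propagation of chaos on path space\\ for ergodic McKean--Vlasov control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For ergodic McKean--Vlasov control problems with quadratic control cost, Albeverio, De Vecchi, Romano and Ugolini showed that the law of $k$ out of $N$ optimally controlled particles converges in relative entropy on path space. We determine the rate. If the cost is convex, with three bounded derivatives in the measure, and the trap grows at least quadratically, then the relative entropy and every R\'enyi divergence on $[0,T]$ are at most $C(1+T)k^2/N^2$. This order is optimal in $k$, $N$ and $T$. The interaction need be neither small nor regular in space. We also remove the growth hypothesis from the original theorem, and we prove entropy convergence in the Gross--Pitaevskii limit, a case which had been left open.
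\end{abstract}

\section{Introduction}

We ask how fast a large system of optimally controlled diffusions approaches its mean-field limit when the cost is a long-time average. The limit problem consists in choosing the feedback $\alpha$ in
\begin{equation}
dX_t=\alpha(X_t)\,dt+\sqrt2\,dB_t,\qquad X_t\in\R^n,
\end{equation}
so as to minimise
\begin{equation}\label{eq:J}
J(\alpha,x_0)=\limsup_{T\to\infty}\frac1T\int_0^T\E_{x_0}\Big[\frac{|\alpha(X_t)|^2}{4}+\V(X_t,\operatorname{Law}(X_t))\Big]dt .
\end{equation}
In the $N$-particle problem a planner controls $N$ such diffusions, and the law is replaced by the empirical measure. Let $\PP$ and $\PP_N$ be the laws on $[0,T]$ of the two stationary optimal processes, and let $\PP_N^{(k)}$ be the law of the first $k$ particles. The main theorem of Albeverio, De Vecchi, Romano and Ugolini \cite[Section 7]{ADRU} states that the relative entropy satisfies
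\begin{equation}\label{eq:old}
\HH(\PP_N^{(k)}|\PP^{\otimes k})\longrightarrow0\qquad(N\to\infty)
\end{equation}
for fixed $k$ and $T$. It assumes that the cost is convex in the measure and that the trap is comparable to a radial superquadratic function. The proof uses compactness and gives no rate.

Further qualitative results of this kind are in \cite{DR,BDU}. Rates for value functions on a finite horizon are now well understood \cite{CDJS,CJMS,Munoz}, and estimates uniform in the horizon are known for linear-quadratic models \cite{BJ}. The sharp entropy rate $k^2/N^2$ was discovered by Lacker \cite{Lacker} for diffusions with pair interactions; see \cite{HR} for the $\chi^2$ divergence. The work closest to ours is that of Arnese and Lacker \cite{AL}, who extend this rate to drifts that are nonlinear in the measure and apply it to finite-horizon control. They require independent initial positions and six bounded derivatives of the drift in space and in the Wasserstein sense. Their path-space constant is exponential in $T$. Their time-uniform bound concerns time marginals, and needs displacement monotonicity and a small interaction.

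For Gibbs measures with pair interactions, the rate $k^2/N^2$ is proved in \cite{LackerG} at high temperature and in \cite{RW} for convex energies. Zhang \cite{Zhang} bounds their R\'enyi divergences by $k^3/N^2$, up to logarithms, for weak interactions. These results do not cover \eqref{eq:J}, where neither the optimal drift nor its invariant measure is explicit. That measure is the square of a bosonic ground state. For pair interactions, the spectral gap above this state and expansions of its fixed-order reduced density matrices are known \cite{GS,BPS}.

Our method does not use an entropy hierarchy. We remove two particles, as in the cavity method \cite{Tal}, and put them back by first-order perturbation theory. This controls the marginals on a bounded time interval. To reach all times, we write the moments of the likelihood ratio through the semigroup of a replicated Schr\"odinger operator, whose spectral gap we bound uniformly in $N$.

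We prove three results.
\begin{enumerate}[1.]
\item For convex costs with three bounded derivatives in the measure, and traps of regular and at least quadratic growth, the R\'enyi divergences satisfy
\[
\HH(\PP_N^{(k)}|\PP^{\otimes k})\le\mathcal R_q(\PP_N^{(k)}|\PP^{\otimes k})\le C_q(1+T)\frac{k^2}{N^2}
\]
for all $1<q<\infty$, $k\le N$ and $T\ge0$ (Theorem \ref{thm:rate}). For every non-constant bounded continuous pair interaction of positive type and $k\ge2$, the entropy is also bounded below by a multiple of the right-hand side (Theorem \ref{thm:lower}).
\item The convergence \eqref{eq:old} holds for the whole class of costs in \cite{ADRU} without their Hypothesis Q$V$ on the growth and symmetry of the trap (Theorem \ref{thm:noQ}).
\item The convergence \eqref{eq:old} holds in the Gross--Pitaevskii limit (Theorem \ref{thm:GP}). This answers a question raised in \cite[Section 8.2]{ADRU}. Previously one knew weak convergence \cite{ADU}, and total variation convergence of a stopped process \cite{MU}.
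\end{enumerate}
The last two results carry no rate.

Section \ref{sec:setting} fixes the hypotheses. Section \ref{sec:uniform} contains the estimates uniform in $N$, and Section \ref{sec:rate} the sharp rate. General traps are treated in Section \ref{sec:general} and the Gross--Pitaevskii limit in Section \ref{sec:GP}.

\section{The setting and the hypotheses}\label{sec:setting}

Let $\mathcal P$ be the set of probability measures on $\R^n$ and let $\V:\R^n\times\mathcal P\to\R$. For $N\ge2$ put
\[
\tilde\V(m)=\int\V(x,m)\,m(dx),\qquad
\V_N(x)=\sum_{i=1}^N\V(x_i,m^{(i)}),\qquad m^{(i)}=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}.
\]
The running cost of an $N$-particle feedback $A$ is $(|A|^2/4+\V_N)/N$. In \cite{ADRU} the control cost is $|\alpha|^2/2$. Our problem is theirs with potential $2\V$ and with the cost halved. The constants $c,C>0$ never depend on $N$.

A function $g$ on $\mathcal P$ has the \emph{linear derivative} $\delta g(m;y)$ if this function is measurable and
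\[
g(m')-g(m)=\int_0^1\!\!\int\delta g(m+s(m'-m);y)\,(m'-m)(dy)\,ds\qquad(m,m'\in\mathcal P).
\]
Higher derivatives are defined by iteration. We write $\delta^jg(m)[\sigma_1,\dots,\sigma_j]$ for their integrals against signed measures of total mass zero. The first two hypotheses below come from \cite{ADRU}.

\begin{itemize}
\item \textbf{Hypotheses $\V$.} The function $\V$ is continuous, and $V-C\le\V(\cdot,m)\le C(1+V)$. Here $V>0$ tends to infinity, $|\partial^\beta V|\le CV$ for $|\beta|\le2$, and $V(x)\le CV(y)e^{C|x-y|}$. The G\^ateaux derivative $\partial\V(x,y,m)$ in $m$ exists. Normalised by $\int\partial\V(x,y,m)\,m(dy)=0$, it satisfies
\[
-C\le\partial\V(x,y,m)\le C(1+V(x)V(y)).
\]
The derivative of $\tilde\V$ at $m$ is of class $C^{n/2+\delta}$, for some $\delta>0$, whenever $\int V\,dm<\infty$.
\item \textbf{Hypothesis C$\V$.} The functional $\tilde\V$ is convex.
\item \textbf{Hypothesis S$\V$.} We have $\V(x,m)=V_0(x)+\U(x,m)$, where:
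\begin{enumerate}[(i)]
\item $V_0\ge1$ is continuous and $|x|^2+\sup_{|y|\le|x|+1}V_0(y)\le CV_0(x)$;
\item $\U$ is measurable and has three linear derivatives in $m$. These derivatives and $\U$ itself are bounded uniformly in all variables.
\end{enumerate}
\end{itemize}

\subsection{Some potentials satisfying the hypotheses}

The basic example of \cite{ADRU} is
\begin{equation}\label{eq:pair}
\V(x,m)=V_0(x)+\int v_0\,dm+\int v_1(x-y)\,m(dy),
\end{equation}
with $v_0,v_1$ bounded and continuous, and $v_1$ even and positive definite. It satisfies C$\V$ and S$\V$(ii). So do the polynomial costs of \cite[Section 2.1]{ADRU}. Another example is $\U(x,m)=f(\int h\,dm)$, with $f\in C^3(\R^d)$ convex and $h:\R^n\to\R^d$ bounded and measurable.

Up to an additive constant, S$\V$(i) holds for the traps allowed by Hypothesis Q$V$ of \cite{ADRU}. Indeed these are comparable to a radial increasing function $V\ge c|x|^{2+\epsilon}-C$ as in Hypotheses $\V$. Condition S$\V$(i) also holds for harmonic traps, which Q$V$ excludes.

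\subsection{The optimal processes}

Assume C$\V$, and either Hypotheses $\V$ or S$\V$. The functional $\int|\nabla\phi|^2+\tilde\V(\phi^2dx)$ has a unique positive minimiser $\phi$ with $\int\phi^2=1$. Let $\mathfrak J$ be the minimum and $\mu=\phi^2dx$. Then $\phi$ is the ground state of $-\Delta+U$, where $U$ is the derivative of $\tilde\V$ at $\mu$. We call its eigenvalue $\lambda$. Under Hypotheses $\V$ these facts are in \cite[Section 3]{ADRU}. Under S$\V$ existence follows by the direct method, because the $\U$-term is continuous in total variation. The rest follows from the strict convexity of the Fisher information.

Let $\Psi_N>0$ be the normalised ground state of $-\Delta+\V_N$, with eigenvalue $E_N$. It is symmetric, and we put $\rho_N=\Psi_N^2$. By \cite[Sections 3 and 4]{ADRU}, the values of the two problems are $\mathfrak J$ and $\mathfrak J_N=E_N/N$, and the optimal feedbacks are
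\[
\alpha=2\nabla\log\phi,\qquad A_N=2\nabla\log\Psi_N .
\]
If only S$\V$ is assumed, these feedbacks need not be $C^1$, and we take the formulas as definitions. All these ground states are continuous and decay exponentially \cite{Simon}. In particular $\int\phi^s\,dx<\infty$ for every $s>0$.

Let $\mathbb W$ be the Wiener measure with generator $\Delta$ and Lebesgue initial measure, in the appropriate dimension. The Feynman--Kac formula gives the stationary laws on $[0,T]$:
\begin{equation}\label{eq:FK}
\frac{d\PP}{d\mathbb W}=e^{T\lambda}\phi(\omega_0)\phi(\omega_T)e^{-\int_0^TU(\omega_t)dt},\qquad
\frac{d\PP_N}{d\mathbb W}=e^{TE_N}\Psi_N(\omega_0)\Psi_N(\omega_T)e^{-\int_0^T\V_N(\omega_t)dt}.
\end{equation}
We write
\[
u=\frac{\Psi_N}{\phi^{\otimes N}},\qquad D^{(k)}_T=\frac{d\PP_N^{(k)}}{d\PP^{\otimes k}},\qquad
\mathcal R_q(\PP_N^{(k)}|\PP^{\otimes k})=\frac1{q-1}\log\int(D_T^{(k)})^q\,d\PP^{\otimes k}.
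\]
The R\'enyi divergence $\mathcal R_q$ increases with $q>1$ and dominates $\HH$. The case $T=0$ refers to the invariant measures $\rho_N^{(k)}$ and $\mu^{\otimes k}$.

The operator $L=-\Delta-\alpha\cdot\nabla$ on $L^2(\mu)$ is unitarily equivalent to $-\Delta+U-\lambda$. It has discrete spectrum and a spectral gap $\gamma>0$. The sum $L_M$ of $M$ copies of $L$, acting on $L^2(\mu^{\otimes M})$, has the same gap. Norms $\|\cdot\|_p$ and scalar products refer to powers of $\mu$ or of $\PP$, unless another measure is indicated.

\section{Estimates uniform in the number of particles}\label{sec:uniform}

In this section and the next we assume C$\V$ and S$\V$.

\subsection{A moment inequality}

On a product of $M$ probability spaces, let $\Pi_i$ integrate out the $i$-th variable, and let $Q_i=I-\Pi_i$ and $\Pi=\Pi_1\cdots\Pi_M$. The following inequalities of Efron--Stein type are standard; compare \cite{BGS}.

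\begin{lemma}\label{lem:ES}
Let $p\ge2$, $f\in L^p$ and $f_i=Q_i\prod_{j\ne i}\Pi_jf$. Then
\[
\Big\|\sum_if_i\Big\|_p\le\sqrt{pM}\,\max_i\|f_i\|_p,\qquad
\Big\|f-\Pi f-\sum_if_i\Big\|_p\le pM\max_{i\ne j}\|Q_iQ_jf\|_p .
\]
\end{lemma}

\begin{proof}
Martingale differences satisfy $\|\sum d_i\|_p^2\le(p-1)\sum\|d_i\|_p^2$ \cite{Rio}. Taking $d_i=\Pi_{i+1}\cdots\Pi_MQ_ig$ gives
\[
\|g-\Pi g\|_p^2\le(p-1)\sum_i\|Q_ig\|_p^2 .
\]
The choice $g=\sum f_i$ proves the first bound. Now let $g=f-\Pi f-\sum f_i$. Then $Q_ig$ has mean zero in the variables $j\ne i$, and $Q_jQ_ig=Q_jQ_if$. Apply the displayed inequality to $Q_ig$ in those variables, and use Minkowski's inequality in the $i$-th one. This gives $\|Q_ig\|_p^2\le(p-1)\sum_{j\ne i}\|Q_jQ_if\|_p^2$, and the second bound follows.
\end{proof}

\subsection{The reduced potential}

Put $F(m)=\int\U(x,m)\,m(dx)$. This functional is convex and has three bounded linear derivatives, and $U=V_0+\delta F(\mu;\cdot)$. With $m_N=N^{-1}\sum_i\delta_{x_i}$, define
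\begin{gather*}
G(m)=F(m)-F(\mu)-\delta F(\mu)[m-\mu],\qquad
\Theta=NF(m_N)-\sum_i\U(x_i,m^{(i)}),\\
\W_N=NG(m_N)-\Theta+\sup\Theta .
\end{gather*}
Then $\V_N-\sum_iU(x_i)=\W_N+N(\mathfrak J-\lambda)-\sup\Theta$. Hence $u$ is the ground state of $H=L_N+\W_N$, with eigenvalue
\begin{equation}\label{eq:e}
e=E_N-N\mathfrak J+\sup\Theta ,
\end{equation}
and \eqref{eq:FK} becomes
\begin{equation}\label{eq:D}
D_T^{(N)}=e^{Te}\,u(X_0)\,u(X_T)\exp\Big(-\int_0^T\W_N(X_t)\,dt\Big).
\end{equation}

\begin{lemma}\label{lem:W}
We have $|\Theta|\le C$. The function $\W_N$ is bounded, symmetric and nonnegative, and $\Pi\W_N\le C$. For $N\ge3$ set
\[
w_1(x_1)=Q_1\Pi_2\cdots\Pi_N\W_N,\qquad w_2(x_1,x_2)=NQ_1Q_2\Pi_3\cdots\Pi_N\W_N,
\]
and let $\K$ be the operator on $L^2(\mu)$ with kernel $w_2$. Then
\[
|w_1|+|Q_1Q_2\W_N|\le\frac CN,\qquad |Q_1Q_2Q_3\W_N|\le\frac C{N^2},\qquad \ip f{\K f}\ge-\frac CN\|f\|_2^2 .
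\]
\end{lemma}

\begin{proof}
We can write $\Theta=N^{-1}\sum_ig_N(x_i,m^{(i)})$, where
\[
g_N(x,m)=\int_0^1\delta\U\big(x,m+\tfrac sN(\delta_x-m)\big)[\delta_x-m]\,ds .
\]
This function and its first two linear derivatives in $m$ are bounded uniformly in $N$. Changing $x_j$ moves $m^{(i)}$ by $O(1/N)$ in total variation. Therefore $|\Theta|\le C$, $|Q_1\Theta|\le C/N$ and $|Q_1Q_2\Theta|\le C/N^2$. It remains to treat $NG(m_N)$, which is nonnegative by convexity.

Let $\sigma_i=\delta_{x_i}-\mu$ and $m^j=\mu+N^{-1}\sum_{i\le j}\sigma_i\in\mathcal P$. If $g$ has two bounded linear derivatives, then
\[
g(m^j)-g(m^{j-1})=N^{-1}\delta g(m^{j-1})[\sigma_j]+O(N^{-2}).
\]
The first term on the right has mean zero. Summing, as in \cite{CST}, we get
\begin{equation}\label{eq:weak}
|\Pi g(m^j)-g(\mu)|\le C/N\qquad(j\le N).
\end{equation}
With $g=F$ this gives $\Pi[NG(m_N)]\le C$.

Next let $\sigma=\sigma_1+\sigma_2+\sigma_3$ and $\tilde m=m_N-\sigma/N$. This probability measure does not depend on $x_1,x_2,x_3$, has the law of $m^{N-3}$, and satisfies $\tilde m\ge3\mu/N$. Uniformly in $x$,
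\[
NF(m_N)=NF(\tilde m)+\delta F(\tilde m)[\sigma]+\frac1{2N}\delta^2F(\tilde m)[\sigma,\sigma]+O(N^{-2}).
\]
The operator $Q_1Q_2Q_3$ annihilates the three explicit terms, which proves the bound on the third difference. Moreover
\begin{align*}
Q_1[NG(m_N)]&=\delta F(\tilde m)[\sigma_1]-\delta F(\mu)[\sigma_1]+O(N^{-1}),\\
NQ_1Q_2[NG(m_N)]&=\tfrac12\delta^2F(\tilde m)[\sigma_1,\sigma_2]+\tfrac12\delta^2F(\tilde m)[\sigma_2,\sigma_1]+O(N^{-1}).
\end{align*}
The first line, together with \eqref{eq:weak} for $g=\delta F(\cdot\,;x)$, bounds $w_1$. The second line bounds $Q_1Q_2\W_N$. For bounded $f$ and $\bar f=f-\int f\,d\mu$ it also gives
\[
\ip f{\K f}\ge\Pi\,\delta^2F(\tilde m)[\bar f\mu,\bar f\mu]-\tfrac CN\|f\|_2^2 .
\]
The first term is nonnegative, since $F$ is convex and $\tilde m+t\bar f\mu\in\mathcal P$ for small $|t|$. Bounded functions are dense in $L^2(\mu)$, so the proof is complete.
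\end{proof}

\subsection{Hypercontractivity and the spectral gap}

\begin{lemma}\label{lem:LSI}
There is $\kappa>0$ such that $\operatorname{Ent}_{\mu^{\otimes M}}(f^2)\le\kappa\|\nabla f\|_2^2$ for all $M$ and $f$. For each $p\ge2$ there is $t_p$, independent of $M$, such that $\|e^{-t_pL_M}f\|_p\le\|f\|_2$.
\end{lemma}

\begin{proof}
We use Rosen's argument \cite{Rosen}. In the formula $\phi(x)=e^\lambda\E_x[e^{-\int_0^1U(\omega_s)ds}\phi(\omega_1)]$, keep only the Brownian paths with $\sup_{s\le1}|\omega_s-(1-s)x|\le1$. By the Cameron--Martin formula and Jensen's inequality, they have probability at least $ce^{-|x|^2/4}$. Since $U-V_0$ is bounded, S$\V$(i) gives $-\log\phi\le CV_0$.

Let $\|f\|_2=1$ and $g=f\phi$. The Euclidean logarithmic Sobolev inequality yields
\[
\int f^2\log f^2\,d\mu=\int g^2(\log g^2-2\log\phi)\,dx\le C\int(|\nabla g|^2+V_0g^2)\,dx\le C\|\nabla f\|_2^2+C .
\]
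The spectral gap of $L$ removes the additive constant. The resulting inequality tensorises and implies hypercontractivity. For these three facts see \cite[Chapter 5]{BGL}.
\end{proof}

The next proof derives a gap from a uniform positivity-improving property. This idea appears in Aida \cite{Aida}; see also Gross \cite{Gross}.

\begin{proposition}\label{prop:gap}
Given $K\ge1$, there are constants $c>0$ and $C_p$, $2\le p<\infty$, with the following property. Let $M\ge1$, and let $\W\ge0$ be a bounded function on $\R^{nM}$ with $\Pi\W\le K$. Let $u>0$ be the normalised ground state of $H=L_M+\W$, with eigenvalue $e$. Then:
\begin{enumerate}[(i)]
\item $0\le e\le K$ and $\|u\|_p\le C_p$;
\item $\ip fu\ge c$ whenever $f\ge0$, $\|f\|_2\ge1$ and $\|f\|_4\le K$;
\item the rest of the spectrum of $H$ lies in $[e+c,\infty)$;
\item if $(H-e)z=f$ and $z\perp u$, then $\|z\|_p\le C_p\|f\|_p$.
\end{enumerate}
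\end{proposition}

\begin{proof}
The trial function $1$ gives $e\le K$. By the Feynman--Kac formula, $|e^{-tH}f|\le e^{-tL_M}|f|$. So a normalised eigenfunction with eigenvalue at most $K+1$ has $L^p$ norm at most $e^{(K+1)t_p}$. This proves (i).

We claim that for $a,b>0$ there are $t,c'>0$, depending only on $a,b,K,\gamma$, such that
\begin{equation}\label{eq:pos}
f_1,f_2\ge0,\quad\|f_i\|_2\ge a,\quad\|f_i\|_4\le b\quad\Longrightarrow\quad\ip{f_1}{e^{-tH}f_2}\ge c' .
\end{equation}
By H\"older's inequality, $\|f_i\|_1\ge\ell:=a^3/b^2$. Choose $t>0$ with $e^{-\gamma t}b^2\le\ell^2/2$. Under $\PP^{\otimes M}$ we then have $\E[f_1(X_0)f_2(X_t)]\ge\ell^2/2$. The event $\{\int_0^t\W(X_s)ds>R\}$ has probability at most $tK/R$. Its contribution to this expectation is at most $b^2(tK/R)^{1/2}$, which is below $\ell^2/4$ for a suitable $R$. Thus \eqref{eq:pos} holds with $c'=e^{-R}\ell^2/4$.

Since $\ip fu\ge\ip f{e^{-tH}u}$ for $f\ge0$, (ii) follows.

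For (iii), let $h$ be a real normalised eigenfunction of the second eigenvalue $e'$. We may assume $e'\le e+1$, so that $\|h\|_4\le C$. As in (ii), $\ip{|h|}u\ge c''$ for a uniform $c''>0$. Since $h\perp u$, we get $\|h_\pm\|_2\ge\ip{h_\pm}u\ge c''/2$. Applying \eqref{eq:pos} to $h_+$ and $h_-$ gives
\[
e^{-te}\ge\ip{|h|}{e^{-tH}|h|}=e^{-te'}+4\ip{h_+}{e^{-tH}h_-}\ge e^{-te'}+4c' .
\]
Hence $e'-e\ge4c'/t$.

In (iv) we have $\|z\|_2\le\|f\|_2/c$ by (iii). The identity
\[
z=e^{-t_p(H-e)}z+\int_0^{t_p}e^{-s(H-e)}f\,ds
\]
then gives $\|z\|_p\le e^{Kt_p}(\|z\|_2+t_p\|f\|_p)$.
\end{proof}

\section{The rate of convergence on the path space}\label{sec:rate}

\begin{theorem}\label{thm:rate}
Assume C$\V$ and S$\V$. For every $q\in(1,\infty)$ there is $C_q$ such that, for all $N\ge2$, $1\le k\le N$ and $T\ge0$,
\[
\HH(\PP_N^{(k)}|\PP^{\otimes k})\le\mathcal R_q(\PP_N^{(k)}|\PP^{\otimes k})\le C_q(1+T)\frac{k^2}{N^2}.
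\]
\end{theorem}

The proof occupies Sections \ref{sec:short} and \ref{sec:long}.

\subsection{Some consequences}

\begin{corollary}
Under C$\V$ and S$\V$ we have $d_{TV}(\PP_N^{(k)},\PP^{\otimes k})\le C\sqrt{1+T}\,k/N$ and $|\mathfrak J_N-\mathfrak J|\le C/N$.
\end{corollary}

\begin{proof}
The first bound follows from Pinsker's inequality. The second follows from \eqref{eq:e}, Lemma \ref{lem:W} and Proposition \ref{prop:gap}(i).
\end{proof}

Thus the particles are asymptotically independent as long as $k^2(1+T)=o(N^2)$. Theorem \ref{thm:lower} below shows that this is the exact range for convergence in entropy.

\subsection{Bounded time intervals}\label{sec:short}

\begin{proposition}\label{prop:short}
For $2\le p<\infty$, $0\le T\le2$ and $k\le N$ we have $\|D^{(k)}_T-1\|_p\le C_p\,k/N$.
\end{proposition}

\begin{proof}
In this proof, $f=O(N^{-a})$ means that $\|f\|_p\le C_pN^{-a}$ for every finite $p$, uniformly in $T\le2$. By H\"older's inequality, such orders multiply. Formula \eqref{eq:D} and Proposition \ref{prop:gap}(i) give $D_T^{(N)}=O(1)$, so we may assume that $N$ is large.

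\emph{Step 1: removing two particles.} Let $y=(x_3,\dots,x_N)$ and write
\[
\W_N=\W^0+\Phi_1+\Phi_2+Q_1Q_2\W_N,
\]
where $\W^0=\Pi_1\Pi_2\W_N$, $\Phi_1=Q_1\Pi_2\W_N$ and $\Phi_2=\Pi_1Q_2\W_N$. Apply Lemma \ref{lem:ES} in the variables $y$, with $x_1$ fixed, and use Lemma \ref{lem:W}. We obtain
\begin{equation}\label{eq:Phi}
\Phi_1=w_1(x_1)+\frac1N\sum_{j\ge3}w_2(x_1,x_j)+\tilde\Phi(x_1,y),\qquad\sup_x\|\tilde\Phi(x,\cdot)\|_p\le\frac{C_p}N ,
\end{equation}
and $\Phi_1=O(N^{-1/2})$. The same holds for $\Phi_2$, so $\W_N-\W^0=O(N^{-1/2})$.

Proposition \ref{prop:gap} applies to $H_0=L_N+\W^0$. Its ground state $u_0$, with eigenvalue $e_0$, is a symmetric function of $y$ alone. Since $\Pi_i\Phi_i=0$, we have $\Phi_iu_0\perp u_0$. Hence there is a unique $z_i\perp u_0$ with
\begin{equation}\label{eq:z}
(H_0-e_0)z_i=\Phi_iu_0\qquad(i=1,2),
\end{equation}
and $z_i=O(N^{-1/2})$ by Proposition \ref{prop:gap}(iv). The projections $\Pi_1$ and $\Pi_2$ commute with $H_0$. By uniqueness, $z_i$ depends only on $(x_i,y)$, and $\Pi_iz_i=0$.

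\emph{Step 2: expansion of the ground state.} The function $\tilde u=u_0-z_1-z_2$ satisfies
\[
(H-e_0)\tilde u=(Q_1Q_2\W_N)\,u_0-(\W_N-\W^0)(z_1+z_2)=O(N^{-1}).
\]
By Proposition \ref{prop:gap}(ii), $a:=\ip u{\tilde u}\ge\ip u{u_0}-CN^{-1/2}\ge c/2$. Pairing the last display with $u$ therefore gives $|e-e_0|\le C/N$. It follows that $(H-e)(\tilde u-au)=O(N^{-1})$. Since $\tilde u-au\perp u$, part (iv) of the same proposition gives $\tilde u-au=O(N^{-1})$. Finally $\|\tilde u\|_2^2=1+O(N^{-1})$, because $z_i\perp u_0$. So $a=1+O(N^{-1})$, and
\begin{equation}\label{eq:u}
u=u_0-z_1-z_2+O(N^{-1}).
\end{equation}

\emph{Step 3: expansion of the density.} For $r,s\ge0$ we have $|e^{-r}-e^{-s}(1-(r-s))|\le(r-s)^2/2$. Use this with $r=\int_0^T\W_N(X_t)dt$ and $s=\int_0^T\W^0(X_t)dt$, and insert \eqref{eq:u} in \eqref{eq:D}. Let $Y$ denote the paths of particles $3,\dots,N$, and let $\Gamma=\exp(Te_0-\int_0^T\W^0(Y_t)dt)\le C$. By stationarity,
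\[
D_T^{(N)}=\Gamma u_0(Y_0)u_0(Y_T)-Z_1-Z_2+O(N^{-1}),
\]
where
\[
Z_i=\Gamma\Big[z_i(X_0)u_0(Y_T)+u_0(Y_0)z_i(X_T)+u_0(Y_0)u_0(Y_T)\int_0^T\Phi_i(X_t)\,dt\Big].
\]
None of the explicit terms depends on both of the first two paths. With $Q_i$ now acting on $(C([0,T];\R^n),\PP)^N$, we conclude that
\begin{equation}\label{eq:QQ}
Q_1Q_2D_T^{(N)}=O(N^{-1}).
\end{equation}
Next integrate over all paths except the first one, which we call $\omega$. The term $Z_2$ has mean zero in the second path. For the other terms we use the Feynman--Kac formula and $H_0u_0=e_0u_0$. The result is
\begin{equation}\label{eq:D1}
D_T^{(1)}=1-\zeta(\omega_0)-\zeta(\omega_T)-\int_0^T\psi(\omega_t)\,dt+O(N^{-1}),
\end{equation}
with $\zeta(x)=\ip{z_1(x,\cdot)}{u_0}$ and $\psi(x)=\ip{\Phi_1(x,\cdot)}{u_0^2}$. We have $\int\zeta\,d\mu=0$. Testing \eqref{eq:z} against $f(x_1)u_0(y)$, with $f$ in the domain of $L$, shows that $L\zeta=\psi$.

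\emph{Step 4: convexity closes the equation.} Let $h$ be the density, relative to $\mu$, of $x_3$ under $u_0^2\mu^{\otimes(N-2)}$. By \eqref{eq:u} and $\Pi_iz_i=0$, we have $\Pi_1\Pi_2(u^2)=u_0^2+O(N^{-1})$. Since $u$ is symmetric, \eqref{eq:D1} at $T=0$ gives
\[
h=D_0^{(1)}+O(N^{-1})=1-2\zeta+O(N^{-1}).
\]
Now integrate \eqref{eq:Phi} against $u_0^2$. We have $|\ip{\tilde\Phi(x,\cdot)}{u_0^2}|\le\|\tilde\Phi(x,\cdot)\|_2\|u_0\|_4^2\le C/N$. The kernel of $\K$ is bounded uniformly in $N$, and $\K1=0$. Therefore
\begin{equation}\label{eq:psi}
\big\|\psi+2(1-\tfrac2N)\K\zeta\big\|_\infty\le C/N .
\end{equation}
The lower bound on $\K$ in Lemma \ref{lem:W} yields
\[
\gamma\|\zeta\|_2^2\le\ip\zeta{L\zeta}=\ip\zeta\psi\le\frac CN\big(\|\zeta\|_2^2+\|\zeta\|_2\big).
\]
For large $N$ this forces $\|\zeta\|_2\le C/N$. Then $\|\psi\|_\infty\le C/N$ by \eqref{eq:psi}, and $\zeta=O(N^{-1})$ by Proposition \ref{prop:gap}(iv) with $M=1$ and $\W=0$. Hence $D_T^{(1)}-1=O(N^{-1})$.

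\emph{Step 5: $k$ particles.} Apply Lemma \ref{lem:ES} to $f=D_T^{(k)}$ on the product of $k$ path spaces. Here $\Pi f=1$, and $f_i$ is $D_T^{(1)}-1$ evaluated at the $i$-th path. The function $Q_iQ_jf$ is a conditional expectation of $Q_iQ_jD_T^{(N)}$, so it is $O(N^{-1})$ by \eqref{eq:QQ} and symmetry. Thus $\|f-1\|_p\le C_p(\sqrt k+k)/N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}\label{sec:long}

By monotonicity in $q$, we may take $q$ to be an integer. Put $Z(T)=\int(D_T^{(k)})^qd\PP^{\otimes k}$, which is at least $1$ by Jensen's inequality. Expand $(1+(D_T^{(k)}-1))^q$. The linear term has mean zero, so Proposition \ref{prop:short} gives
\begin{equation}\label{eq:Z}
1\le Z(T)\le1+\varepsilon\quad\text{for }T\le2,\qquad\varepsilon=C_q\,k^2/N^2 .
\end{equation}

Introduce $q$ copies $y^1,\dots,y^q\in\R^{n(N-k)}$ of the last $N-k$ particles, all sharing the first $k$ particles $x\in\R^{nk}$. With $M=k+q(N-k)$, set
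\[
\hat H=L_M+\sum_{a=1}^q\W_N(x,y^a),\qquad\hat u=\prod_{a=1}^qu(x,y^a).
\]
By \eqref{eq:D}, Fubini's theorem and the Feynman--Kac formula,
\[
Z(T)=\ip{\hat u}{e^{T(qe-\hat H)}\hat u}=\int e^{Ts}\,\nu(ds),
\]
where $\nu$ is the spectral measure of $qe-\hat H$ in the vector $\hat u$. Let $r$ be the top of the spectrum of this operator. Then $\log Z(T)\le\varepsilon+T\max(r,0)$. It suffices to prove $r\le C\varepsilon$, and we may assume $r>0$.

The potential in $\hat H$ is nonnegative, with mean at most $Cq$. Also $\hat u\ge0$, $\|\hat u\|_2^2=Z(0)\ge1$ and $\|\hat u\|_4\le\|u\|_{4q}^q\le C$. So Proposition \ref{prop:gap}(ii),(iii) provides $c>0$, independent of $N$ and $k$, such that $\nu(\{r\})\ge c^2$ and the rest of $\nu$ is carried by $(-\infty,r-c]$. By \eqref{eq:Z},
\[
\int(e^s-1)\,d\nu=Z(1)-Z(0)\le\varepsilon,\qquad\int(e^s-1)^2d\nu=Z(2)-2Z(1)+Z(0)\le2\varepsilon .
\]
The second inequality gives $c^2r^2\le2\varepsilon$. If $r\ge c/2$, it follows that $r\le2r^2/c\le4\varepsilon/c^3$. If $r<c/2$, then $\nu$ is carried by $\{r\}\cup(-\infty,-c/2]$, and the two inequalities give
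\[
c^2r\le\varepsilon+\int_{s\le-c/2}(1-e^s)\,d\nu\le\varepsilon+\frac{2\varepsilon}{1-e^{-c/2}} .
\]
In both cases $r\le C\varepsilon$. \qed

\subsection{Optimality of the rate}

\begin{theorem}\label{thm:lower}
Let $\V$ be of the form \eqref{eq:pair}, with $V_0$ as in S$\V$(i) and $v_1$ not constant. There is $c>0$ such that, for all $2\le k\le N$ and $T\ge0$,
\[
\HH(\PP_N^{(k)}|\PP^{\otimes k})\ge c\,(1+T)\frac{k^2}{N^2}.
\]
\end{theorem}

\begin{proof}
Let $w=2Q_1Q_2[v_1(x_1-x_2)]$ and $S_k=\sum_{i<j\le k}w(x_i,x_j)$. Then $\W_N$ differs from $\bar S=S_N/(N-1)$ by a constant, and Lemma \ref{lem:ES} gives $\|S_k\|_p\le pk\|w\|_\infty$.

The kernel $w$ is positive semidefinite. It is not zero: otherwise $v_1(x-y)=a(x)+a(y)$ for some function $a$, and taking $x=y$ shows that $a$, hence $v_1$, is constant. By density there is $f\in C_c^\infty+\R$ with $\int f\,d\mu=0$ and $\beta:=\iint w(x,y)f(x)f(y)\,\mu(dx)\mu(dy)>0$.

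Put $g=N^{-1}\sum_{i<j\le N}f(x_i)f(x_j)$. Then $\ip g{\bar S}=\beta/2$, while $\ip g{L_Ng}$, $\|g\|_4$ and $\|\bar S\|_2$ are bounded uniformly in $N$. Hence
\[
\ip{1-tg}{(L_N+\bar S)(1-tg)}\le-t\beta+Ct^2 .
\]
A small fixed $t$ shows that the ground state energy of $L_N+\bar S$ is at most $-c$. The ground state is $u$ and $L_N\ge0$, so $\int\bar S\rho_N\le-c$. By symmetry,
\[
\int S_k\,\rho_N^{(k)}\le-c\,\frac{k(k-1)}N\le-\frac{ck^2}{2N}.
\]

Let $h=-\theta S_k/N$ and $s\in\{1,\kappa\}$. For small $\theta>0$, the moment bounds on $S_k$ give
\[
\int e^{sh}d\mu^{\otimes k}\le1+\sum_{p\ge2}\frac{(s\theta\|w\|_\infty\,pk/N)^p}{p!}\le1+C\theta^2\frac{k^2}{N^2}.
\]
We can therefore fix $\theta$ so that, for both values of $s$,
\begin{equation}\label{eq:low}
\int h\,\rho_N^{(k)}-\frac1s\log\int e^{sh}d\mu^{\otimes k}\ge c'\frac{k^2}{N^2}.
\end{equation}
Now use the entropy inequality $\HH\ge\E_{\PP_N}\xi-\log\E_{\PP^{\otimes k}}e^\xi$. The choice $\xi=h(\omega_0)$ gives $\HH\ge c'k^2/N^2$. For $\xi=\int_0^Th(\omega_t)dt$, the Feynman--Kac formula and Lemma \ref{lem:LSI} give
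\[
\log\E_{\PP^{\otimes k}}e^\xi\le T\sup_{\|\chi\|_2=1}\big(\ip\chi{h\chi}-\|\nabla\chi\|_2^2\big)\le\frac T\kappa\log\int e^{\kappa h}d\mu^{\otimes k}.
\]
By \eqref{eq:low}, $\HH\ge c'Tk^2/N^2$. Averaging the two bounds proves the theorem.
\end{proof}

\section{Convergence for a general confining potential}\label{sec:general}

From now on S$\V$ is not assumed, and constants may depend on $k$ and $T$.

\begin{theorem}\label{thm:noQ}
Under Hypotheses $\V$ and C$\V$, we have $\HH(\PP_N^{(k)}|\PP^{\otimes k})\to0$ for every $k$ and $T$.
\end{theorem}

\subsection{Some preliminary results}

The two lemmas below rely only on the ground state description \eqref{eq:FK}, and we use them again in Section \ref{sec:GP}. Expectations of functions of the particles are taken under $\PP_N$. Let $\F_t$ be generated by the first $k$ paths up to time $t$, and put
\[
b_i=2\nabla_i\log u=A_N^i-\alpha(x_i),\qquad\hat b_i(t)=\E[b_i(X_t)|\F_t].
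\]

\begin{lemma}\label{lem:filter}
Suppose that $\alpha$ is $C^1$ and $\E|b_1|^2<\infty$. Under $\PP_N$ there are independent $\F_t$-Brownian motions $\hat B^1,\dots,\hat B^k$ such that
\[
\log D_T^{(k)}=\log D_0^{(k)}+\frac1{\sqrt2}\sum_{i\le k}\int_0^T\hat b_i\cdot d\hat B^i+\frac14\sum_{i\le k}\int_0^T|\hat b_i|^2dt .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:FK}, the laws $\PP_N^{(k)}$ and $\PP^{\otimes k}$ are equivalent. Under the latter, $\F_t$ is generated by the initial point and the driving Brownian motion. So $D_t^{(k)}$ is a positive continuous martingale, and $D_t^{(k)}/D_0^{(k)}$ is a stochastic exponential. By Girsanov's theorem, its integrand is $1/\sqrt2$ times the additional drift of the first $k$ particles under $\PP_N$ in the filtration $\F_t$. By the innovation theorem \cite[Chapter 7]{LipS}, this drift is $(\hat b_i)_{i\le k}$.
\end{proof}

The next lemma combines an inequality of Hoffmann-Ostenhof type \cite{HO} with Carmona's probabilistic method for decay estimates \cite{Carmona}. We write $\phi_k=\phi^{\otimes k}$, $U_k=\sum_{i\le k}U(x_i)$ and $\eta_N=(\rho_N^{(k)})^{1/2}$.

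\begin{lemma}\label{lem:dom}
Let $V$ be continuous and tend to infinity, and put $V_k=\sum_{i\le k}V(x_i)$. Suppose that there is $\Lambda$ such that, for all large $N$,
\begin{equation}\label{eq:split}
\V_N(x,y)\ge V_k(x)+\V_N'(y),\qquad H':=-\Delta_y+\V_N'\ge E_N-\Lambda ,
\end{equation}
where $x\in\R^{nk}$ and $\V_N'$ is continuous and bounded below. Then, for these $N$:
\begin{enumerate}[(i)]
\item $d\PP_N^{(k)}/d\mathbb W\le e^{\Lambda T}\eta_N(\omega_0)\eta_N(\omega_T)\exp(-\int_0^TV_k(\omega_t)dt)$;
\item if $0<\theta<1$ and $V-\theta U$ tends to infinity, then $\eta_N\le C\phi_k^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert \eqref{eq:split} in \eqref{eq:FK} and integrate out the last $N-k$ paths. The density in (i) is at most
\[
e^{TE_N}e^{-\int_0^TV_k(\omega_t)dt}\,\ip{\Psi_N(\omega_0,\cdot)}{e^{-TH'}\Psi_N(\omega_T,\cdot)}_{L^2(dy)} .
\]
Since $\eta_N(x)=\|\Psi_N(x,\cdot)\|_{L^2(dy)}$, this proves (i).

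In the same way, insert \eqref{eq:split} in the Feynman--Kac formula for $\Psi_N(x,y)$ and take the $L^2(dy)$ norm. With $\omega$ a Brownian path started at $x$, we get
\[
\eta_N(x)\le\E_xM_t,\qquad M_t=\eta_N(\omega_t)\exp\Big(-\int_0^t(V_k(\omega_s)-\Lambda)\,ds\Big).
\]
Taking $t=1$ and using $\int\eta_N^2\,dx=1$ gives $\eta_N\le C$. The function $\eta_N$ is continuous, so by the Markov property $M_t$ is a continuous submartingale.

Choose a closed ball $\mathfrak B\subset\R^{nk}$ outside which $V_k-\Lambda\ge\max\{1,\theta(U_k-k\lambda)\}$, and let $\tau$ be its hitting time. Put $Y_t=\exp(-\int_0^t(U_k(\omega_s)-k\lambda)ds)$, so that $\phi_k(\omega_t)Y_t$ is a nonnegative martingale. Optional stopping and Jensen's inequality give
\[
\eta_N(x)\le\E_xM_{t\wedge\tau}\le C\big(e^{-t}+\E_x[Y_\tau^\theta;\tau\le t]\big)\le Ce^{-t}+C\Big(\frac{\phi_k(x)}{\min_{\mathfrak B}\phi_k}\Big)^\theta .
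\]
Letting $t\to\infty$ proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:noQ}}

We use the convergence theorem of \cite[Section 5]{ADRU}, which needs only Hypotheses $\V$ and C$\V$. It states that $E_N/N\to\mathfrak J$, that $\int|\nabla_1\Psi_N|^2\to\int|\nabla\phi|^2$, and that $\rho_N^{(1)}\to\phi^2$ weakly in $L^1(V\,dx)$. Since $|U|\le CV$, it follows that
\begin{equation}\label{eq:b}
\tfrac14\E|b_1|^2=\|\nabla_1u\|_2^2=\int|\nabla_1\Psi_N|^2+\int(U-\lambda)\rho_N^{(1)}\longrightarrow0 .
\end{equation}
By Lemma \ref{lem:filter}, the path entropy is at most $\HH(\rho_N^{(k)}|\mu^{\otimes k})+kT\,\E|b_1|^2/4$. It remains to show that the first term tends to zero.

For $m_s=m+s(\delta_x-m)$, the right derivative of $s\mapsto\V(z,m_s)$ is $\partial\V(z,x,m_s)/(1-s)$. Adding the particle $x_1$ to the particles $y=(x_2,\dots,x_N)$ changes each of their empirical measures in this way, with $s=1/(N-1)$. Hypotheses $\V$ therefore give, for $N\ge3$,
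\[
V(x_1)-C\le\V_N(x_1,y)-\V_{N-1}(y)\le CV(x_1)\Big(1+\frac1{N-1}\sum_{j\ge2}V(x_j)\Big).
\]
The integrals $\int V\rho_N^{(1)}$ are bounded. So the upper bound, with a trial function $\chi\otimes\Psi_{N-1}$ where $\chi\in C_c^\infty$, gives $E_N\le E_{N-1}+C$. Iterating the lower bound, we obtain \eqref{eq:split} with $\V_N'=\V_{N-k}-Ck$. Lemma \ref{lem:dom}(ii) then gives $\rho_N^{(k)}\le C\phi_k^{2\theta}$ for some small $\theta>0$. Consequently
\[
\big|\rho_N^{(k)}\log(\rho_N^{(k)}/\phi_k^2)\big|\le C\phi_k^{2\theta}(1+|\log\phi_k|),
\]
and the right-hand side is Lebesgue integrable.

By the Poincar\'e inequality for $\mu^{\otimes k}$ and \eqref{eq:b},
\[
\|u-\Pi_1\cdots\Pi_ku\|_2^2\le k\gamma^{-1}\|\nabla_1u\|_2^2\longrightarrow0 .
\]
Since $(\eta_N/\phi_k)(x)=\|u(x,\cdot)\|_2$ and $\|u\|_2=1$, this implies $\eta_N/\phi_k\to1$ in $L^2(\mu^{\otimes k})$. Dominated convergence now gives $\HH(\rho_N^{(k)}|\mu^{\otimes k})\to0$. \qed

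\section{The Dirac delta potential in the Gross--Pitaevskii scaling}\label{sec:GP}

Let $n=3$, and let $V_0\ge0$ be locally H\"older continuous and tend to infinity. Let $v\ge0$ be continuous, radial and compactly supported, with scattering length $a>0$. With the normalisation of \cite{LS}, we take
\[
\V_N(x)=\sum_iV_0(x_i)+\sum_{i<j}v_N(x_i-x_j),\qquad v_N(x)=N^2v(Nx).
\]
Now $\phi$ is the positive normalised minimiser of $\int(|\nabla\phi|^2+V_0\phi^2+4\pi a\phi^4)$. It is the ground state of $-\Delta+U$, where $U=V_0+8\pi a\phi^2$. The laws $\PP$ and $\PP_N$ are again given by \eqref{eq:FK}.

\begin{theorem}\label{thm:GP}
For all $k$, $T$ and $p<\infty$ we have $\|D_T^{(k)}-1\|_p\to0$. In particular $\PP_N^{(k)}$ converges to $\PP^{\otimes k}$ in total variation, in relative entropy and in every R\'enyi divergence of finite order.
\end{theorem}

We need the following results of Lieb and Seiringer. They are Theorem 1 of \cite{LS} with the remark following it, the identity preceding Lemma 1 there, and that lemma. The lemma was first applied to these diffusions in \cite{MU}.

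\begin{proposition}[\cite{LS}]\label{prop:LS}
Let $r_N=N^{-7/17}$. As $N\to\infty$:
\begin{enumerate}[(i)]
\item $\rho_N^{(k)}\to\phi_k^2$ in $L^1(dx)$ for each $k$;
\item $\E|b_1|^2\to16\pi as\int\phi^4$, for a constant $s\in(0,1]$;
\item $\E\big[|b_1|^2;\ \min_{j\ge2}|x_1-x_j|\ge r_N\big]\to0$.
\end{enumerate}
\end{proposition}

\begin{remark}
By (ii) and Lemma \ref{lem:filter} with $k=N$, the entropy per particle $N^{-1}\HH(\PP_N|\PP^{\otimes N})$ stays bounded away from zero when $T>0$. Theorem \ref{thm:GP} is thus out of reach of the subadditivity argument of \cite{ADRU}. We show instead that the collisions responsible for (ii) cannot be detected from the paths of $k$ particles.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
\emph{Step 1: a bound on the densities.} Let $\V_N'$ consist of the terms of $\V_N$ that involve only the last $N-k$ particles. Since $v\ge0$, the first inequality in \eqref{eq:split} holds with $V=V_0$. For the second, use the trial function $\chi^{\otimes k}\otimes\Psi'$, where $\chi\in C_c^\infty$ is normalised and $\Psi'$ is the ground state of $H'$. This gives
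\[
E_N\le\inf\operatorname{spec}H'+Ck+kN\|\chi\|_\infty^2\int v_N ,
\]
and $N\int v_N=\int v$. As $U-V_0$ is bounded, Lemma \ref{lem:dom} applies with every $\theta<1$. Dividing by the density of $\PP^{\otimes k}$, we find for every $\epsilon\in(0,1)$ that
\begin{equation}\label{eq:dom}
D_t^{(k)}\le C_\epsilon\big(\phi_k(\omega_0)\phi_k(\omega_t)\big)^{-\epsilon}\qquad(t\le T).
\end{equation}
If $\epsilon<1/p$, then $\phi_k^{-\epsilon}\in L^{2p}(\mu^{\otimes k})$. So $D_T^{(k)}$ is bounded in every $L^p$. By interpolation, it suffices to prove convergence in $L^1$.

\emph{Step 2: collisions are unlikely given $\F_t$.} Let $\mathcal A_j$ be the set of configurations in which $x_j$ is the nearest neighbour of $x_1$ and $|x_1-x_j|<r_N$. Put $\mathcal A=\bigcup_{j>k}\mathcal A_j$. The sets $\mathcal A_j$ are disjoint up to null sets, so by symmetry $\E[|b_1|^2;\mathcal A_j]\le\E|b_1|^2/(N-1)$. Proposition \ref{prop:LS}(ii),(iii) therefore gives
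\begin{equation}\label{eq:Ac}
\E[|b_1|^2;\mathcal A^c]\longrightarrow0 .
\end{equation}
By symmetry and Bayes' formula,
\[
\PP_N(X_t\in\mathcal A|\F_t)\le\frac N{D_t^{(k)}(\omega)}\int D_t^{(k+1)}(\omega,\omega')\,\mathbf 1_{\{|\omega'_t-\omega^1_t|<r_N\}}\,\PP(d\omega').
\]
Apply \eqref{eq:dom} for $k+1$ particles with $\epsilon=1/8$. Then use H\"older's inequality in $\omega'$, with exponents $7$ and $7/6$. The function $(\phi(\omega'_0)\phi(\omega'_t))^{-1/8}$ is bounded in $L^7(\PP)$, and a ball of radius $r_N$ has $\mu$-measure at most $Cr_N^3$. Since $Nr_N^{18/7}=N^{-1/17}$, we obtain
\begin{equation}\label{eq:A}
\PP_N(X_t\in\mathcal A|\F_t)\le CN^{-1/17}\,\Xi_N,\qquad\Xi_N=\frac{\sup_{t\le T}\phi_k(\omega_t)^{-1/4}}{\inf_{t\le T}D_t^{(k)}} .
\end{equation}
The variables $\Xi_N$ are tight under $\PP_N$. Indeed, the numerator is a fixed finite function of the paths, and the densities $D_T^{(k)}$ are bounded in $L^2$. For the denominator, optional stopping of the $\PP^{\otimes k}$-martingale $D_t^{(k)}$ gives $\PP_N(\inf_{t\le T}D_t^{(k)}\le\delta)\le\delta$.

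\emph{Step 3: conclusion.} Split $b_1$ according to $\mathcal A$. The conditional Cauchy--Schwarz inequality and \eqref{eq:A} give
\[
\int_0^T|\hat b_1|^2dt\le2\int_0^T\E\big[(|b_1|^2\mathbf 1_{\mathcal A^c})(X_t)\big|\F_t\big]dt
+CN^{-1/17}\,\Xi_N\int_0^T\E\big[|b_1(X_t)|^2\big|\F_t\big]dt .
\]
The first integral tends to zero in mean, by \eqref{eq:Ac} and stationarity. The second has bounded mean. Hence $\int_0^T|\hat b_1|^2dt\to0$ in $\PP_N$-probability, and by symmetry the same holds for every $i\le k$.

The stochastic integrals in Lemma \ref{lem:filter} then also tend to zero in probability. So does $\log D_0^{(k)}$, by Proposition \ref{prop:LS}(i). Thus $D_T^{(k)}\to1$ in $\PP_N$-probability, and
\[
\|D_T^{(k)}-1\|_1=2\,\E\big(1-1/D_T^{(k)}\big)_+\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
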